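\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Pfaff{{\rm P}}
\def\iin{{\mathrm{in}}}
\def\Hom{{\mathrm{Hom}}}
\def\GL{{\mathrm{GL}}}
\def\F{{\mathcal F}}

\begin{document}

\title[Unobstructed spherical initial ideals]{Unobstructed spherical initial ideals for Pfaffians and Pfaffian ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Pfaffian ideal, Gr\"obner basis, multiassociahedron, subword complex, cotangent cohomology, Hilbert scheme}

\begin{abstract}
Jonsson and Welker degenerated the ideal of Pfaffians of a given degree to the Stanley-Reisner ideal of a sphere joined with a simplex. We prove that their initial ideal is unobstructed, for all degrees and matrix sizes and over every field. It is therefore a smooth point of the Hilbert scheme. More generally, a mixed ladder Pfaffian ideal without linear forms has an unobstructed spherical initial ideal if and only if it is Gorenstein, and one term order serves all such ladders. The main step is to show that every subword complex for the longest element of a finite simply laced Coxeter group is unobstructed. In characteristic zero we obtain a converse to the theorem of Jonsson and Welker: outside the hypersurface case, every homogeneous ideal with their initial ideal is a limit of Pfaffian ideals.
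\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $\Pfaff_{n,r+1}$ be the ideal generated by the Pfaffians of degree $r+1$ of a generic skew-symmetric $n\times n$ matrix. Jonsson and Welker \cite{JW} found an initial ideal $J$ of $\Pfaff_{n,r+1}$ with the following two properties.

\begin{itemize}
\item[(S)] $J$ is the Stanley-Reisner ideal of the join $\Delta*2^\Theta$ of a simplicial sphere and a full simplex.
\item[(M)] The quotient ring has $a$-invariant $-\#\Theta$.
\end{itemize}

An initial ideal satisfying (S) is called {\em spherical}. Their sphere is the multiassociahedron $\Delta_{n,r}$. Crespo Ruiz and Santos \cite{CS} later determined all weight vectors that select this initial ideal. Spherical initial ideals are also known for minors of square matrices \cite{SW,RS} and for certain minors of symmetric matrices \cite{CHT,CDW}.

In this paper we strengthen the conclusion of \cite{JW} and enlarge its range. The stronger conclusion is a third property.

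\begin{itemize}
\item[(U)] The second cotangent cohomology module $T^2$ of the quotient by $J$ vanishes.
\end{itemize}

In this case $J$ is called {\em unobstructed}. It is then a smooth point of the Hilbert scheme, so all ideals that degenerate to $J$ lie on one component. Property (U) does not follow from (S) and (M); it fails already when $\Delta$ is a hexagon. For $\Delta_{n,r}$ it was proved by Christophersen and Ilten \cite{CI} when $r=1$, and it is classical when $n\le 2r+3$, where the codimension is at most three. We know of no other cases in the literature. Ilten, N\'ajera Ch\'avez and Treffinger \cite{INT} extended the case $r=1$ to the cluster complexes of types $D$ and $E$. We prove (U) for all $n$ and $r$, by way of a theorem on subword complexes that contains the vanishing results of \cite{CI} and \cite{INT} just mentioned.

The larger range consists of the ladder Pfaffian ideals of De Negri \cite{DN} and their mixed version due to De Negri and Gorla \cite{DNG}. Only a Gorenstein ideal can have a spherical initial ideal. For ladder Pfaffian ideals containing no variable, we show that this necessary condition already guarantees an initial ideal with (S), (M) and (U).

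In Section \ref{converse} we use (U) to recover the Pfaffian ideal, up to linear substitutions and limits, from its spherical initial ideal.

\section{Basic Facts and the Main Result}
\label{definitions}

Let $k$ be a field and $S=k[X_{ij}:1\le i<j\le n]$, and regard the variables as the entries of a skew-symmetric matrix with zero diagonal. For $U\subseteq[n]$, let $\Pfaff(U,r)$ be the ideal generated by the Pfaffians of degree $r+1$ whose indices lie in $U$. Thus $\Pfaff([n],r)=\Pfaff_{n,r+1}$. By a {\em ladder Pfaffian ideal} we mean a sum
$$L=\sum_{i=1}^m \Pfaff([a_i,b_i],r_i),\qquad a_1\le\cdots\le a_m,\quad b_1\le\cdots\le b_m,$$
where $r_i\ge1$ and $n_i:=b_i-a_i+1\ge 2r_i+2$. We call
$$C_i=[a_i+r_i,\ b_i-r_i]$$
the {\em core} of the $i$th summand.

If $b_{i+1}-r_{i+1}\le b_i-r_i$, then expansion along the indices greater than $b_i$ shows that summand $i+1$ is contained in summand $i$. The symmetric statement holds for left endpoints. We omit redundant summands, so that the left endpoints of the cores increase strictly, and so do the right endpoints.

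Let $A=S/I$, let $F\to I$ be a surjection from a free module, let $R$ be its kernel, and let $R_0\subseteq R$ be the submodule of Koszul relations. Then
$$T^2(A)=\mathrm{coker}\big(\Hom_S(F,A)\to\Hom_S(R/R_0,A)\big).$$
This module contains the obstructions to deforming $I$ \cite[Sections 3 and 10]{H}. It does not depend on the presentation, it commutes with field extensions, and $T^2(A[z])=T^2(A)[z]$. A simplicial complex $\Delta$ is called unobstructed if $T^2(k[\Delta])=0$, where $k[\Delta]$ is its Stanley-Reisner ring.

\begin{theorem}\label{maintheorem}
There is a term order $\preceq$ on $S$ such that the following are equivalent for every ladder Pfaffian ideal $L\subseteq S$.
\begin{itemize}
\item[(i)] $S/L$ is Gorenstein.
\item[(ii)] $\#(C_i\cap C_{i+1})\le1$ for $1\le i<m$.
\item[(iii)] Some initial ideal of $L$ is spherical.
\item[(iv)] $\iin_\preceq(L)$ satisfies {\rm(S)}, {\rm(M)} and {\rm(U)}.
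\end{itemize}
If they hold, then the defining Pfaffians form a Gr\"obner basis, and the sphere in {\rm(iv)} is $\Delta_{n_1,r_1}*\cdots*\Delta_{n_m,r_m}$. In particular, the Jonsson-Welker initial ideal of $\Pfaff_{n,r+1}$ is unobstructed for all $r\ge1$ and $n\ge 2r+2$.
\end{theorem}

We recall the complexes in the statement. The ground set of $\Delta_{n,r}$ consists of the diagonals of a convex $n$-gon that have at least $r$ vertices on each side. Its faces are the sets containing no $r+1$ pairwise crossing diagonals.

\begin{proposition}[{\cite[Theorem 2.1 and proof of Lemma 4.1]{JW}}]\label{jw}
Label the vertices of a convex $n$-gon by $1,\ldots,n$ in any order. There is a term order for which the leading monomial of every Pfaffian is the perfect matching of its indices by pairwise crossing diagonals. For each $r$, the Pfaffians of degree $r+1$ are a Gr\"obner basis for this order.
\end{proposition}

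Let $W$ be a finite Coxeter group with length function $\ell$, longest element $w_0$ and Bruhat order $\le$. Let $Q$ be a word in the simple reflections that contains a reduced word for $w\in W$ as a subword. The {\em subword complex} $\Delta(Q,w)$ consists of the sets of positions whose complement in $Q$ still contains a reduced word for $w$. Two facets of a pure complex are related by a {\em flip} if they share a ridge, that is, a face of codimension one.

\begin{proposition}\label{subword}\mbox{}
\begin{itemize}
\item[(i)] \cite{KM} The complex $\Delta(Q,w)$ is pure and shellable, so its facets are connected by flips. The complex $\Delta(Q,w_0)$ is a sphere.
\item[(ii)] \cite{KM} For each word $Q$ there is an element $\delta(Q)\in W$ such that $Q$ contains a reduced word for $w$ if and only if $w\le\delta(Q)$.
\item[(iii)] \cite{PP,St,CLS} The complex $\Delta_{n,r}$ is isomorphic to a complex $\Delta(Q,w_0)$ in type $A_{n-2r-1}$.
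\end{itemize}
\end{proposition}

The group $W$ is {\em simply laced} if it is a product of groups of types $A$, $D$ and $E$. Most of our work goes into the following result.

\begin{theorem}\label{subwordtheorem}
If $W$ is simply laced, then every subword complex $\Delta(Q,w_0)$ is unobstructed.
\end{theorem}

\section{Consequences of Altmann and Christophersen's Formula}
\label{criterion}

For a simplicial complex $\Gamma$ and a nonempty set $b$ of its vertices, put
\begin{align*}
U_b&=\{\sigma\in\Gamma:\sigma\cup b\notin\Gamma\},\\
\widetilde U_b&=\{\sigma\in\Gamma:(\sigma\cup b)\setminus\{v\}\notin\Gamma\text{ for some }v\in b\}.
\end{align*}
Both sets are closed under passing to larger faces. For such a set $U$, let $\langle U\rangle$ be the union of the open simplices of its members. If $\emptyset\in U$, so that $U=\Gamma$, let $\langle U\rangle$ be the cone over $|\Gamma|$ instead.

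\begin{proposition}[{\cite{AC1}, \cite[Section 4]{AC2}}]\label{ac}
Every nonzero multigraded component of $T^2(k[\Delta])$ is isomorphic to $H^1(\langle U_b\rangle,\langle\widetilde U_b\rangle;k)$, where $\Gamma$ is the link of a possibly empty face of $\Delta$ and $b$ is a nonempty set of vertices of $\Gamma$.
\end{proposition}

For spheres, we reduce the vanishing of these groups to a condition on pairs of vertices. For distinct vertices $e,f$ of $\Gamma$, let $\F_{ef}$ be the set of facets of $\Gamma$ containing neither of them.

\begin{lemma}\label{pairs}
Suppose that every link $\Gamma$ in $\Delta$, including $\Delta$ itself, is a sphere, and that in each $\Gamma$ every nonempty set $\F_{ef}$ is connected by flips within $\F_{ef}$. Then $\Delta$ is unobstructed.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $b$. If $\emptyset\in\widetilde U_b$, then $\widetilde U_b=U_b$ and the relative cohomology vanishes. So assume $\emptyset\notin\widetilde U_b$.

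If $b\notin\Gamma$, then $\langle U_b\rangle$ is a cone. If $b\in\Gamma$, it is the complement of the closed star of $b$ in the sphere $|\Gamma|$, and is acyclic by Alexander duality. In both cases it suffices to show that $\langle\widetilde U_b\rangle$ has at most one connected component. Every component contains an open facet, and two facets lie in the same component if they share a ridge belonging to $\widetilde U_b$. We use repeatedly that each ridge lies in exactly two facets.

\begin{itemize}
\item[$\triangleright$] Let $e,f\in b$ be distinct. If $F\in\F_{ef}$, then $F\cup\{f\}\notin\Gamma$, so $F\in\widetilde U_b$ with $v=e$. The same argument applies to a ridge shared by two members of $\F_{ef}$. Hence a nonempty set $\F_{ef}$ lies in a single component, which we call $Z_{ef}$.

\item[$\triangleright$] Let $F\in\F_{ef}$ and $g\in b\setminus\{e,f\}$. We claim that
\begin{equation}\label{triple}
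Z_{ef}=Z_{eg}\quad\text{or}\quad Z_{ef}=Z_{fg}.
\end{equation}
This is clear if $g\notin F$. Otherwise let $F'$ be the second facet containing $\rho=F\setminus\{g\}$. It misses $g$ and at least one of $e,f$, say $f$. Then $F'\in\F_{fg}$. Also $\rho\cup\{f\}\notin\Gamma$, so $\rho\in\widetilde U_b$ with $v=g$. This proves the claim.

\item[$\triangleright$] If $\F_{ef}$ and $\F_{eg}$ are nonempty, then \eqref{triple}, applied to both, gives $Z_{ef}=Z_{eg}$. The case of two disjoint pairs reduces to this one by \eqref{triple}. So all the components $Z_{ef}$ coincide.

\item[$\triangleright$] Let $F\in\widetilde U_b$ be a facet that misses at most one element of $b$, and choose $v\in b$ with $(F\cup b)\setminus\{v\}\notin\Gamma$. Then $b\setminus F=\{e\}$ for some $e\ne v$. The ridge $\rho=F\setminus\{v\}$ satisfies $\rho\cup\{e\}\notin\Gamma$. Thus $\rho\in\widetilde U_b$, and the second facet containing $\rho$ belongs to $\F_{ev}$. So $F$ lies in $Z_{ev}$.
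\end{itemize}

All facets in $\widetilde U_b$ therefore lie in one component.
\end{proof}

\section{Subword Complexes}
\label{bruhat}

In this section $W$ is simply laced. We normalize the roots by $(\beta,\beta)=2$, so that $s_\beta\gamma=\gamma-(\gamma,\beta)\beta$. For a positive root $\beta$, we have $us_\beta>u$ if and only if $u\beta$ is positive. We label a covering relation $u\lessdot us_\beta$ by the positive root $\beta$. See \cite{BB} for background.

Given a linear form $\phi$, order the positive roots by the value of $\phi(\beta)/\mathrm{ht}(\beta)$, and break ties by a small generic perturbation of $\phi$. We call this the {\em $\phi$-order}. A root that is a positive combination of two other positive roots lies between them, so this is a reflection order in the sense of Dyer.

\begin{proposition}[{\cite[Section 4]{D}}]\label{dyer}
With respect to a reflection order, each Bruhat interval has exactly one maximal chain whose labels increase strictly from bottom to top. It is the lexicographically first maximal chain.
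\end{proposition}

The next lemma is a form of the known fact that Bruhat intervals with two coatoms are dihedral. It is where the hypothesis on $W$ is needed.

\begin{lemma}\label{twocoatoms}
A Bruhat interval $[p,w]$ with exactly two coatoms has length at most $3$.
\end{lemma}

\begin{proof}
Let $E$ be the plane spanned by the labels of the two top edges. Choose $\phi$ vanishing on $E$ and on no root outside $E$. The increasing chain for the $\phi$-order ends with a label in $E$, so $\phi\le0$ on all its labels. Likewise, $\phi\ge0$ on all labels of the increasing chain for the $(-\phi)$-order.

Let $\lambda$ be a strictly dominant weight. For a cover $u\lessdot us_\beta$ we have
$$u^{-1}\lambda-(us_\beta)^{-1}\lambda=(\lambda,u\beta)\,\beta,\qquad(\lambda,u\beta)>0.$$
So $p^{-1}\lambda-w^{-1}\lambda$ is a combination with positive coefficients of the labels of either chain. It follows that $\phi$ vanishes on this vector, and hence on all labels of the first chain. These labels are distinct positive roots in $E$, and a plane contains at most three positive roots.
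\end{proof}

Fix simple reflections $s$ and $t$, possibly equal. Write $u^-$ and $u^+$ for the least and the greatest element of the double coset $\{u,su,ut,sut\}$. The maps $u\mapsto u^-$ and $u\mapsto u^+$ preserve the Bruhat order. For the first map this is \cite[Proposition 2.5.1]{BB} applied on each side, and the second case follows on multiplying by $w_0$.

Call $v$ {\em free} if $\ell(svt)=\ell(v)+2$. Equivalently, $v=v^-$ and $sv\ne vt$. For free $v$ we have $v^+=svt$.

\begin{lemma}\end{lemma}
\begin{lemma}\label{free}
If $p=p^-$, then any two free elements of a Bruhat interval $[p,y]$ are joined by a path in its Hasse diagram that consists of free elements.
\end{lemma}

\begin{proof}
Let $v\in[p,y]$ be free. Suppose that $[p,svt]$ has a coatom $u$ other than $sv$ and $vt$. Then $u$ is not in the double coset of $v$, so $p\le u^-<v$. Hence
$$\ell(u)-2\le\ell(u^-)\le\ell(v)-1=\ell(u)-2.$$
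Thus $u^-$ is free and is covered by $v$. We replace $v$ by $u^-$ and repeat as long as possible. By Lemma \ref{twocoatoms}, the process stops at $p$ or at an atom of $[p,y]$. This completes the proof if $p$ is free.

Assume now that $sp=pt$. It remains to connect the free atoms. If $\alpha_s$ and $\alpha_t$ are the simple roots of $s$ and $t$, then $p\alpha_t=\alpha_s$. We claim that an atom $u=ps_\beta$ is free if and only if $(\beta,\alpha_t)<0$.

Both conditions fail for $\beta=\alpha_t$. For $\beta\ne\alpha_t$, the atom $u$ is outside the double coset $\{p,pt\}$, so $p<u^-\le u$ and $u=u^-$. Therefore
$$u\alpha_t=\alpha_s-(\beta,\alpha_t)\,p\beta$$
is a positive root. As $p\beta$ is positive, comparing heights gives $(\beta,\alpha_t)\le0$. Moreover, $su=ut$ if and only if $u\alpha_t=\alpha_s$, that is, if and only if $(\beta,\alpha_t)=0$. This proves the claim.

Take $\phi=(\,\cdot\,,\alpha_t)$ and order the atoms by their labels in the $\phi$-order. By the claim, the free atoms form an initial segment. Let $u$ be a free atom other than the first. Prefix $p$ to the increasing chain $u\lessdot z\lessdot\cdots$ of $[u,y]$. The resulting chain is not lexicographically first, so by Proposition \ref{dyer} the chain $p\lessdot u\lessdot z$ is not increasing. The increasing chain of $[p,z]$ thus passes through an earlier atom $u'$, which is also free.

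Now $z^+$ lies above the two distinct elements $sut$ and $su't$ of length $\ell(z)+1$. Hence $\ell(z^+)\ge\ell(z)+2$, and $z$ is free. The path $u,z,u'$ joins $u$ to an earlier free atom, and we finish by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subwordtheorem}]
The link of a face in $\Delta(Q,w_0)$ is the subword complex obtained by deleting these positions from $Q$. By Proposition \ref{subword} (i) and Lemma \ref{pairs}, it suffices to prove the following for every $Q$: the reduced subwords for $w_0$ that use two given positions $e,f$ are connected by exchanges of one position at a time, keeping $e$ and $f$.

Moving the first letter $s$ of $Q$ to the end and replacing it by $w_0sw_0$ does not change which sets of positions give reduced words for $w_0$. This is the rotation of \cite{CLS}. We may therefore assume
$$Q=s\,Q_1\,t\,Q_2,$$
where $s$ and $t$ are the letters in positions $e$ and $f$. A subword under consideration consists of these two letters, a reduced word in $Q_1$ for a free element $v$, and a reduced word in $Q_2$ for $v^*:=(svt)^{-1}w_0$.

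Put $y=\delta(Q_1)$ and $x=w_0\,\delta(Q_2)^{-1}$. By Proposition \ref{subword} (ii), a free element $v$ occurs if and only if $v\le y$ and $svt\ge x$. Since $v=v^-$ and $svt=v^+$, the second inequality is equivalent to $v\ge x^-$. So the elements that occur are exactly the free elements of $[x^-,y]$.

The subwords with a fixed $v$ are connected, by Proposition \ref{subword} (i) applied to $\Delta(Q_1,v)$ and $\Delta(Q_2,v^*)$. Suppose that $u\lessdot v$ both occur. Then $sut\lessdot svt$, and hence $v^*\lessdot u^*$. Choose a reduced word for $v$ in $Q_1$ and one for $u^*$ in $Q_2$. By the subword property, deleting one letter from the first gives a reduced word for $u$, and deleting one letter from the second gives one for $v^*$. Making just one of these two deletions yields a subword belonging to $u$ or to $v$, respectively. The two subwords differ by a single exchange. Lemma \ref{free} now gives the required connectivity.
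\end{proof}

\section{The Zigzag Term Order}
\label{termorder}

Label the vertices of the $n$-gon in the cyclic order
$$1,\,3,\,5,\,\ldots,\,6,\,4,\,2,$$
so that the odd labels increase and the even labels decrease. Let $\preceq$ be the term order of Proposition \ref{jw} for this labeling. The choice is suggested by the case $r=1$, where the sides of this polygon are the cone points of the equatorial triangulation of Reiner and Welker \cite{RW}.

For example, take $L=\Pfaff([1,4],1)+\Pfaff([2,5],1)$. With the usual labeling, the leading monomials of the two generators are $X_{13}X_{24}$ and $X_{24}X_{35}$. With the zigzag labeling they are the coprime monomials $X_{14}X_{23}$ and $X_{25}X_{34}$.

\begin{lemma}\label{zigzag}
Let $U=[a,b]$ with $\#U\ge2r+2$. Then $\iin_\preceq(\Pfaff(U,r))$ is generated by the products of $r+1$ pairwise crossing diagonals with endpoints in $U$. Every variable $X_{ij}$ occurring in such a product satisfies
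$$2(a+r)<i+j<2(b-r).$$
\end{lemma}

\begin{proof}
These products are the leading monomials of the generators. By Proposition \ref{jw} for the polygon on $U$, they generate an ideal with the Hilbert function of $\Pfaff(U,r)$. This proves the first assertion.

A diagonal $ij$ in such a product has at least $r$ elements of $U$ on each side. There are two cases.
\begin{itemize}
\item If $i<j$ have equal parity, one side contains $(j-i)/2-1$ elements of $U$. So $j-i\ge2r+2$, and both inequalities follow from $a\le i$ and $j\le b$.
\item If they have different parity, the two sides contain
$$\frac{i+j-2a-1}{2}\quad\text{and}\quad\frac{2b-i-j-1}{2}$$
elements of $U$. Both numbers are at least $r$, as required.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

For Pfaffians of a single size, the Gorenstein ladders were determined in \cite{DN}. To treat mixed sizes we use a localization of the kind employed in \cite{DNG}. In the next lemma we allow $r_i=0$, in which case the summand is generated by variables.

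\begin{lemma}\label{localize}
Suppose that $r_j=\max_i r_i\ge1$. Let $L'$ arise from $L$ by replacing $\Pfaff([a_j,b_j],r_j)$ with $\Pfaff([a_j+1,b_j-1],r_j-1)$. Then $L'$ is again a ladder ideal, with the same cores. If $S/L$ is Gorenstein, so is $S/L'$.
\end{lemma}

\begin{proof}
Write $a=a_j$, $b=b_j$ and $x=X_{ab}$. Since the endpoints of the cores increase strictly and $r_j$ is maximal, we have $b_i<b$ for $i<j$ and $a_i>a$ for $i>j$. This gives the first assertion, and it shows that $x$ does not occur in the generators of $L'$.

View the generic matrix as an alternating form over $S[x^{-1}]$ with basis $e_1,\ldots,e_n$. For $a<p<b$ put
$$e'_p=e_p-\frac{X_{ap}}{x}\,e_b,\qquad e''_p=e_p-\frac{X_{pb}}{x}\,e_a,$$
and put $e'_p=e''_p=e_p$ for all other $p$. For $p<q$ define
$$Y_{pq}=\begin{cases}
\langle e'_p,e'_q\rangle&\text{if }p>a,\\
\langle e''_p,e''_q\rangle&\text{if }q<b,\\
X_{pq}&\text{otherwise.}
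\end{cases}$$
If $a<p<q<b$, the first two formulas both give
$$X_{pq}+(X_{ap}X_{qb}-X_{aq}X_{pb})/x.$$
Variables with an index in $\{a,b\}$ are unchanged, and each difference $Y_{pq}-X_{pq}$ involves only such variables. Hence $X\mapsto Y$ is an automorphism of $S[x^{-1}]$.

If $i>j$ and $[a_i,b_i]$ meets $[a+1,b-1]$, then it contains $b$. So the submatrices of $X$ and $Y$ on $[a_i,b_i]$ are congruent, and they have the same Pfaffian ideals. The case $i<j$ is symmetric. On $[a,b]$, the form is the orthogonal sum of the hyperbolic plane spanned by $e_a,e_b$ and a form whose matrix is the submatrix of $Y$ on $[a+1,b-1]$. The automorphism therefore takes $L'S[x^{-1}]$ to $LS[x^{-1}]$.

If $S/L$ is Gorenstein, it follows that $(S/L')[x^{-1}]$ is Gorenstein. Since $x$ is a polynomial variable of $S/L'$, so is $S/L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]\mbox{}
\begin{itemize}
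\item[$\triangleright$] (ii) $\Rightarrow$ (iv). Condition (ii) says that $b_i-r_i\le a_{i+1}+r_{i+1}$. By Lemma \ref{zigzag}, the initial ideals of the summands of $L$ are then generated in pairwise disjoint sets of variables. By Buchberger's criterion, the union of their Gr\"obner bases is a Gr\"obner basis of $L$. Thus $\iin_\preceq(L)$ is the Stanley-Reisner ideal of $\Delta*2^\Theta$, where
$$\Delta=\Delta_{n_1,r_1}*\cdots*\Delta_{n_m,r_m}$$
and $\Theta$ is the set of remaining variables.

Concatenating the words of Proposition \ref{subword} (iii) exhibits $\Delta$ as a complex $\Delta(Q,w_0)$ for a product of groups of type $A$. So $\Delta$ is a sphere, which gives (S). The ring $k[\Delta]$ of a sphere has $a$-invariant $0$, which gives (M). Theorem \ref{subwordtheorem} gives (U).

\item[$\triangleright$] (iv) $\Rightarrow$ (iii) $\Rightarrow$ (i). The first implication is trivial. The second holds because the Stanley-Reisner ring of a sphere is Gorenstein \cite[Section 5.6]{BH}, and an ideal with a Gorenstein initial ideal is Gorenstein.

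\item[$\triangleright$] (i) $\Rightarrow$ (ii). Suppose that $S/L$ is Gorenstein and that $j$ is the least index with $\#(C_j\cap C_{j+1})\ge2$. Using Lemma \ref{localize}, first lower all $r_i$ to $1$, and then lower those with $i\ne j$ to $0$. Relabel the $j$th interval as $[N]$, so that $C_j=[2,N-1]$.

The interval $C_{j+1}$ meets $[N]$ in its last $c$ elements, where $3\le c\le N-2$. Later cores meet $[N]$ in subsets of these. By the choice of $j$, earlier cores meet $[N]$ in subsets of $\{1,2\}$. Up to polynomial variables, our Gorenstein ring is therefore $B$ or $B/(X_{12})$. Here $B$ is the Pl\"ucker ring of the Grassmannian $\mathrm{Gr}(2,N)$ modulo the variables $X_{pq}$ with $N-c<p<q$.

The ring $B$ is the coordinate ring of a Schubert variety, hence a domain \cite[Theorem 6.3]{BV}, and $X_{12}\ne0$ in $B$. So $B$ is Gorenstein in either case. However, on the standard chart $X_{12}\ne0$, the equations $X_{pq}=0$ become the $2$-minors of a generic $2\times c$ matrix. The ring they define is not Gorenstein for $c\ge3$ \cite[Theorem 7.3.6]{BH}. This is a contradiction.
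\end{itemize}

For $L=\Pfaff_{n,r+1}$ condition (ii) is empty, and $\iin_\preceq(L)$ is the ideal of \cite{JW} up to a permutation of the variables. This proves the last assertion.
\end{proof}

Neither the hypothesis on $W$ in Theorem \ref{subwordtheorem} nor the hypothesis $r_i\ge1$ in Theorem \ref{maintheorem} can be dropped. A hexagon is obstructed \cite{AC1}, and it is the subword complex of $ststst$ in type $B_2$. The ideal
$$\Pfaff([1,3],0)+\Pfaff([1,6],1)+\Pfaff([4,6],0)$$
defines the $3\times3$ matrices of rank at most one. It is Gorenstein with $h$-vector $(1,4,1)$, so the sphere of any spherical initial ideal is a hexagon. We leave open whether the implication (i) $\Rightarrow$ (iii) alone persists when some $r_i$ are zero.

\section{Ideals with a Given Initial Ideal}
\label{converse}

Let $T$ be a standard graded polynomial ring. Let $J\subseteq T$ be the Stanley-Reisner ideal of $\Delta_{n,r}*2^\Theta$, where $\Theta$ may now have any size. Let $\mathcal H$ be the Hilbert scheme of homogeneous ideals of $T$ with the Hilbert function of $J$ \cite{HS}. Its tangent space at $I$ is $\Hom_T(I,T/I)_0$.

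\begin{corollary}\label{hilbert}
Let $I\subseteq T$ be a homogeneous ideal that has $J$ as its initial ideal for some term order.
\begin{itemize}
\item[(i)] $I$ is a smooth point of $\mathcal H$, and it lies on the unique irreducible component containing $J$.
\item[(ii)] If $k$ is algebraically closed of characteristic zero and $n\ge2r+3$, then $I$ is a flat limit of ideals generated by the Pfaffians of degree $r+1$ of skew-symmetric $n\times n$ matrices of linear forms.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Since $T^2(T/J)=0$, the point $J$ is smooth. It lies in the closure of the $\GL(T_1)$-orbit of $I$. The singular locus and the irreducible components of $\mathcal H$ are closed and stable under this connected group, and (i) follows.

(ii) Assume first that $\#\Theta\ge nr$. Then we may regard $S$ as a subring of $T$ in such a way that $J$ is an initial ideal of $\Pfaff T$, where $\Pfaff=\Pfaff_{n,r+1}$. By (i), it suffices to show that the orbit of $\Pfaff T$ is open in $\mathcal H$. This holds if every homogeneous element of $\Hom_S(\Pfaff,S/\Pfaff)$ of degree at most $0$ is induced by a derivation of $S$. That is a case of the known rigidity of generic Pfaffian rings (see \cite{KL}), and we include the short verification.

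Let $E=k^n$. The points of rank exactly $2r$ in $\bigwedge^2E$ form a bundle over $\mathrm{Gr}(2r,E)$. Their normal bundle is the pullback of $\bigwedge^2(E/\mathcal U)$, where $\mathcal U$ is the tautological subbundle. As $S/\Pfaff$ is a domain, the homomorphisms of degree $d-1$ embed in the space of sections of degree $d$ of this normal bundle. That space is
$$\bigoplus_\nu H^0\Big(\mathrm{Gr}(2r,E),\ \mathbb S_{(\nu_1,\nu_1,\ldots,\nu_r,\nu_r)}\,\mathcal U^*\otimes{\textstyle\bigwedge^2}(E/\mathcal U)\Big),$$
where $\nu_1\ge\cdots\ge\nu_r$ are integers with sum $d$.

Since $E/\mathcal U$ has rank at least $3$, the Borel--Weil theorem shows that a summand is zero if $\nu_r<0$ and is an irreducible $\GL(E)$-module otherwise. So the space is zero for $d<0$ and irreducible for $d=0,1$. In each of these two degrees the derivations give a nonzero submodule, because $\Pfaff$ is stable neither under all translations nor under all linear substitutions. This proves the claim.

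If $\#\Theta<nr$, adjoin variables to $T$ and apply the first case to the extension of $I$. We obtain a flat family over a discrete valuation ring with this extension as its special fiber and a Pfaffian ideal as its generic fiber. The adjoined variables form a regular sequence on the special fiber. Setting them to zero therefore preserves flatness, and it gives the required family for $I$.
\end{proof}

For $n=2r+3$ the ideals in Corollary \ref{hilbert} are Gorenstein of codimension three, so they are Pfaffian by the theorem of Buchsbaum and Eisenbud \cite[Theorem 3.4.1]{BH}. Part (ii) extends this conclusion, up to limits, to all $n\ge2r+3$.

\end{document}
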